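\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rflow}{\textsc{Maximum Robust Flow}}
\newcommand{\irflow}{\textsc{Integral Maximum Robust Flow}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\NP}{N\!P}
\newcommand{\lanes}{\mathcal{L}}

\title{The Approximability of Robust Flows\\ with a Constant Number of Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\rflow} problem asks for a flow on the paths of a network such that as much of it as possible survives when an adversary deletes $k$ arcs. The best known algorithm, due to Bertsimas, Nasrabadi, and Orlin, loses a factor of about $k/4$. Disser and Matuschke asked whether the problem is hard for constant $k$ and whether this factor can be improved to a constant. Matuschke recently answered the first question by showing that exact optimization is $\NP$-hard for every $k\ge2$.

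We show that a nearly linear loss is unavoidable, even if the number of failures is a constant. For every sufficiently large fixed $k$, it is $\NP$-hard to approximate {\rflow} within a factor of $\Omega(k/\log^9k)$. Thus the known algorithm is optimal up to a polylogarithmic factor, even among algorithms running in time $n^{f(k)}$ for an arbitrary function $f$. The same bound holds for integral flows and for the value of randomized network interdiction.
\end{abstract}

\section{Introduction}

Traffic in communication and transportation networks is often assigned to routes before it is known which links will be available. When a link breaks down, the traffic on all routes through it is lost. A cautious planner will therefore choose routes that keep the throughput high under any failure of $k$ links. This task is called {\rflow}. Since few links tend to fail at the same time, the case of a large network and a constant $k$ is of particular interest.

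In this case the adversary's side of the problem is easy, as all failure scenarios can be enumerated. One might hope that this helps to find good flows. We show that it hardly does. Up to a polylogarithmic factor, no efficient algorithm gives a better guarantee than simply bounding the flow on each arc. We first state the problem and review what is known about it.

\paragraph{Problem definition}
An instance consists of a digraph $G=(V,E)$, which may have parallel arcs, two nodes $s$ and $t$, capacities $u\in\mathbb{Z}_+^E$, and a number $k$. A \emph{flow} $x$ assigns an amount $x(P)\ge0$ to each simple $s$-$t$-path $P$ such that the paths through any arc $e$ carry at most $u(e)$ in total. The \emph{robust value} of $x$ is
\[
  \min_{S\subseteq E,\ |S|=k}\ \ \sum_{P\,:\,P\cap S=\emptyset}x(P),
\]
and $\OPT$ denotes the largest robust value of a flow. An $\alpha$-approximation algorithm finds a flow of robust value at least $\OPT/\alpha$ in polynomial time.

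\paragraph{Related work}
The problem goes back to Aneja, Chandrasekaran, and Nair~\cite{ACN}, who solved the case $k=1$. Du and Chandrasekaran~\cite{DC} showed that dual separation is $\NP$-hard for $k=2$. Disser and Matuschke~\cite{DM} observed that this does not imply hardness of the problem itself, and they proved strong $\NP$-hardness when $k$ is part of the input. They closed with two questions: What is the complexity for constant $k$, and is there a constant-factor approximation? Matuschke~\cite{M} settled the first by proving $\NP$-hardness for each fixed $k\ge2$. His reduction relies on exactly saturated capacities. We know of no published result that rules out even a polynomial-time approximation scheme for constant $k$.

On the algorithmic side, Bertsimas, Nasrabadi, and Stiller~\cite{BNS} proposed a parametric linear program. Bertsimas, Nasrabadi, and Orlin~\cite{BNO} showed that it achieves the factor $1+(k/2)^2/(k+1)$. Multiroute flows~\cite{AO} give the factor $k+1$, as noted by Baffier et al.~\cite{BSHI}. Both algorithms run in polynomial time even if $k$ is part of the input.

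In \emph{network flow interdiction}, the arcs are deleted before the flow is chosen. This problem is $\NP$-hard~\cite{W}, and Chestnut and Zenklusen~\cite{CZ} related its approximability to \textsc{Densest $k$-Subgraph}. For constant $k$, however, it can be solved by enumeration. In path-based \emph{randomized} network interdiction, the adversary commits to a distribution over sets of $k$ arcs. By linear programming duality, the value of this game is $\OPT$~\cite{BNO}.

Our proof borrows two ideas. Like Matuschke~\cite{M}, we start from a fractional covering problem and use additional commodities to restrict the adversary to prescribed scenarios. The gadget that enforces this restriction is adapted from the work of Pilipczuk and Wahlstr\"om~\cite{PW} on \textsc{Directed Multicut}. The new part is a simulation of several commodities by a single one that preserves a gap nearly linear in $k$.

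\paragraph{Results and structure of this paper}
In Section~\ref{sec:background}, we introduce a more flexible model of failures, show how to translate it back to {\rflow}, and state the problem we reduce from.

In Section~\ref{sec:main}, we prove that for every sufficiently large constant $k$, it is $\NP$-hard to approximate {\rflow} within $\Omega(k/\log^9k)$, even with only two capacity values. This answers the second question of Disser and Matuschke in the negative and determines the best possible factor up to a polylogarithmic term.

In Section~\ref{sec:integral}, we obtain the same conclusion for integral flows.

\section{Background}\label{sec:background}

We write $[n]:=\{1,\dots,n\}$.

\subsection{Networks and attacks}

A \emph{network} is a digraph with arc capacities in $\mathbb{Z}_+\cup\{\infty\}$, with sources that have no incoming arcs and sinks that have no outgoing arcs. Unless stated otherwise, there is one source $s$ and one sink $t$. A flow assigns finite amounts to simple source-sink paths, subject to the capacities.

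Every node $v$ has a \emph{damage function} $\varphi_v\colon\mathbb{Z}_+\to[0,1]$. An \emph{attack} is a vector $a\in\mathbb{Z}_+^V$. It \emph{spends} $a(v)$ on $v$, and its \emph{cost} is $|a|:=\sum_va(v)$. The \emph{weight} of a path $P$ is $\prod_{v\in P}\varphi_v(a(v))$, and the value of a flow $x$ under $a$ is
\[
  \val_a(x):=\sum_Px(P)\prod_{v\in P}\varphi_v(a(v)).
\]
For a source or sink $\tau$, we let $\val_a^\tau(x)$ denote the same sum over the paths containing $\tau$. A flow $x$ \emph{retains $\alpha$ against budget $b$} if $\val_a(x)\ge\alpha$ for all attacks of cost at most $b$. A random attack $a$ \emph{holds the network to $\alpha$} if $\mathbb{E}[\val_a(x)]\le\alpha$ for all flows $x$.

We use four kinds of nodes.
\begin{itemize}
\item A \emph{safe} node has $\varphi\equiv1$.
\item A \emph{$c$-fragile} node has $\varphi(j)=\max\{0,1-j/c\}$. It is \emph{destroyed} if at least $c$ is spent on it.
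\item An \emph{$n$-lossy} node has $\varphi\equiv1/n$.
\item An \emph{$(L,R)$-dimmer}, where $L>R\ge1$, has $\varphi(j)=\prod_{i=0}^{j-1}\frac{R-i}{L-i}$ for $j\le R$ and $\varphi(j)=0$ for $j>R$.
\end{itemize}
All parameters are positive integers. In our constructions, \emph{nodes are safe and arcs have infinite capacity unless stated otherwise}. We will use the estimates
\begin{align}
  \varphi(j)&\ge2^{-j} &&\text{for a $c$-fragile node and $j<c$},\label{eq:fragile}\\
  \Big(\frac{R-j+1}{L}\Big)^j\le\varphi(j)&\le\Big(\frac RL\Big)^j &&\text{for an $(L,R)$-dimmer and $j\le R$}.\label{eq:dimmer}
\end{align}
Moreover, a set of $c$-fragile nodes on which at most $c/2$ is spent in total reduces the weight of a path by at most one half.

Fragile nodes correspond to bundles of parallel arcs.

\begin{lemma}\label{lem:convert}
Let $G$ be a network with only safe and fragile nodes, and let $k\ge b\ge1$. In time polynomial in $k$, the size of $G$, and its finite capacities, one can construct an instance of {\rflow} with $k$ failing arcs and capacities in $\{1,\infty\}$ such that the following holds.
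\begin{enumerate}
\item[(a)] If a flow in $G$ retains $\alpha$ against budget $b$, then $\OPT\ge k\alpha$.
\item[(b)] If a random attack of cost at most $b$ holds $G$ to $\alpha$, then $\OPT\le2k\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each arc of finite capacity $u$ by $2ku$ parallel copies of capacity $1$, and each other arc by $2k$ parallel copies of infinite capacity. Split each $c$-fragile node into two nodes joined by a \emph{bundle} of $c$ arcs of infinite capacity. Finally, add $k-b$ \emph{extra} $s$-$t$-arcs of infinite capacity.

For (a), multiply the given flow $x$ by $2k$. Spread each path by choosing one arc from each bundle and each set of copies, uniformly and independently. Send $k\alpha$ units along each extra arc. Let $S$ be a set of $k$ arcs. If $S$ misses an extra arc, then $k\alpha$ units survive. Otherwise, the numbers of arcs of $S$ in the bundles form an attack $a$ of cost at most $b$. Independently of its choices in the bundles, a spread path uses a copy in $S$ with probability at most $k/(2k)$. Hence at least $k\val_a(x)$ units survive.

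For (b), delete the extra arcs and $\min\{a(v),c\}$ uniformly random arcs from the bundle of each $c$-fragile node $v$, independently for all $v$. These are at most $k$ arcs. Every flow avoiding the extra arcs projects to $2k$ times a flow in $G$, and given $a$, each path survives with probability equal to the weight of its projection.
\end{proof}

\subsection{Simulating dimmers}

Dimmers can be built from fragile nodes. The price is a fixed increase of the budget, and some flow can escape to the sink just before each dimmer. To describe the latter effect, let $G^X$ arise from $G$ as follows. For each dimmer $v$, add a node $v^-$, redirect the arcs entering $v$ to $v^-$, and add the arc $(v^-,v)$ and an arc $(v^-,t)$ of capacity $X$. We call the latter arc a \emph{tap}.

\begin{lemma}\label{lem:dimmer}
Let $G$ be a network with $m$ dimmers, all with parameters $(L,R)$, whose other nodes are safe or fragile. Let $\Gamma$ be a positive integer, $K:=mLR$, and $X:=\Gamma LR(R+1)$. In time polynomial in $L$ and the size of $G$, one can construct a network $G'$ with only safe and fragile nodes, sources $s$ and $s^*$, and sink $t$, such that the following holds.
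\begin{enumerate}
\item[(a)] For each flow $x$ in $G$ there is a flow $x'$ in $G'$ such that every attack $a'$ on $G'$ satisfies $\val_{a'}^{s^*}(x')\ge\Gamma$, or satisfies $\val_{a'}^s(x')\ge\val_a(x)$ for some attack $a$ on $G$ with $|a|\le|a'|-K$.
\item[(b)] Suppose that a random attack of cost at most $b$, spending at most $R$ on each dimmer, holds $G^X$ to $\alpha$. Then a random attack of cost at most $b+K$ holds $G'$ to $\alpha$ and always destroys a node on every $s^*$-$t$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each dimmer by a grid of nodes $g_{i,r}$ with $0\le i\le L$ and $0\le r\le R$. The arcs entering the dimmer now enter $g_{0,0}$. The arcs leaving it now leave a new node, which has an arc from each $g_{L,r}$. For each $i\in[L]$, \emph{column $i$} consists of an $R$-fragile node $f_i$ and $1$-fragile nodes $e_{i,0},\dots,e_{i,R}$. Add the paths
\[
  g_{i-1,r}\to e_{i,r}\to g_{i,r}\qquad\text{and}\qquad s^*\to f_i\to e_{i,r}\to t,
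\]
where $(e_{i,r},t)$ has capacity $\Gamma R$. For $r<R$, add the arc $(g_{i-1,r},g_{i,r+1})$, which \emph{skips} column $i$. A path through the grid can skip any set of at most $R$ columns, and no larger set.

For (a), let each path of $x$ skip a uniformly random set of $R$ columns, independently in each grid. In addition, send $\Gamma R$ units along each path $s^*$-$f_i$-$e_{i,r}$-$t$. If one of the latter paths has no destroyed node, its weight is at least $1/R$, and thus $\val_{a'}^{s^*}(x')\ge\Gamma$.

Otherwise, in each column either $f_i$ or all $e_{i,r}$ are destroyed. Hence $a'$ spends at least $R$ on each column, and at least $R+1$ on each column containing a destroyed node $e_{i,r}$. For a dimmer $v$, let $a(v)$ be the number of columns of the latter kind, and let $a$ agree with $a'$ on the other nodes of $G$. Then $|a|\le|a'|-K$. The random path skips all $a(v)$ of these columns with probability $\varphi_v(a(v))$, which proves (a).

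For (b), draw the given attack $a$. Independently for each dimmer $v$, choose $a(v)$ columns uniformly at random. Destroy all $e_{i,r}$ in the chosen columns and $f_i$ in the others. This costs $LR+a(v)$ and blocks all paths from $s^*$. A fixed path through the grid avoids the destroyed nodes with probability at most $\binom{R}{a(v)}/\binom{L}{a(v)}=\varphi_v(a(v))$. The arcs $(e_{i,r},t)$ of one grid have total capacity $X$, and we map paths ending with one of them to the tap. In this way every flow from $s$ in $G'$ projects to a flow in $G^X$, and no expected weight decreases.
\end{proof}

\subsection{A covering problem with a large gap}

We use two known results. Petrank~\cite{P} showed that for some $\varepsilon>0$ it is $\NP$-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves at least an $\varepsilon$-fraction of the edges monochromatic. Raz~\cite{R} showed that if a two-prover game has value at most $1-\delta$, then its $r$-fold parallel repetition has value at most $(1-\delta')^r$, where $\delta'>0$ depends only on $\delta>0$ and the number of possible answers.

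A \emph{test system} consists of two disjoint sets of variables, called \emph{sides} $1$ and $2$, a finite set of labels for each variable, and a set $\Omega$ of \emph{tests}. Each test names one variable on each side and prescribes a label for each of the two. A labeling of the variables \emph{passes} the test if it assigns both prescribed labels. The following lemma is a standard consequence of the two results, with solutions randomized in the spirit of Feige and Kilian~\cite{FK}.

\begin{lemma}\label{lem:tests}
For every integer $\Lambda\ge1$ there is an integer $q$ such that it is $\NP$-hard to distinguish the following two cases for a test system.
\begin{description}
\item[Yes:] There is a random labeling that passes each test with probability at least $1/q$.
\item[No:] Every labeling passes at most a $1/(q\Lambda)$-fraction of the tests.
\end{description}
\end{lemma}

\begin{proof}
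Given a graph, choose a random edge and a random endpoint of it. Ask the first prover for one of the six proper colorings of the edge and the second prover for a color of the endpoint, and accept if they agree. In Petrank's second case, this game has value at most $1-\varepsilon/2$. Choose $r$ so that its $r$-fold repetition then has value at most $1/\Lambda$, and let $q:=6^r$.

The variables are the questions of the repeated game, and the labels are the answers. For each possible pair of questions, introduce one test for each of the $q$ accepted pairs of answers. The fraction of tests passed by a labeling is its acceptance probability divided by $q$, which gives the No case. If the graph has a proper coloring, answer according to it, with an independent uniform permutation of the colors in each coordinate. Each test is then passed with probability $1/q$.
\end{proof}

\section{Robust flows with a constant number of failing arcs}\label{sec:main}

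\begin{theorem}\label{thm:main}
There are constants $c>0$ and $k_0$ such that for every fixed $k\ge k_0$, it is $\NP$-hard to approximate the optimal value of {\rflow} with $k$ failing arcs within a factor of $c\,k/\log^9k$. This holds even if all capacities are in $\{1,u_{\max}\}$, where $u_{\max}$ is polynomial in the size of the graph.
\end{theorem}

For fixed $k$, the robust value of a given flow can be computed by enumeration. The theorem therefore also rules out approximation algorithms with this factor, unless $P=\NP$.

The proof has four steps. We first encode tests as multicuts. Using lossy nodes, we turn this encoding into a network with constant budget and an arbitrarily large gap. We then eliminate the lossy nodes. This leaves a \emph{cell}, which emits too much flow in the No case. In the last step, we combine many cells and reduce their output by shared dimmers.

All constructions start from a test system as in Lemma~\ref{lem:tests}, and ``Yes'' and ``No'' refer to its two cases. They take polynomial time when their parameters are fixed.

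\subsection{Encoding tests as multicuts}

A \emph{rail} $T$ of length $n$ is a path on the nodes
\[
  T(0),\ \hat T(1),\ T(1),\ \dots,\ \hat T(n),\ T(n)
\]
with arcs in both directions, in which the nodes $\hat T(i)$ are fragile. We give $T(i)$ the \emph{coordinate} $i$ and $\hat T(i)$ the coordinate $i-\frac12$. To \emph{join} a rail $T$ to a rail $T'$ means to add the arcs $(T(i),T'(i))$ for all $0\le i\le n$. The way rails are synchronized in the next proof is taken from~\cite{PW}.

\begin{lemma}\label{lem:multicut}
One can construct a digraph $H$ with safe and $1$-fragile nodes, pairs of safe nodes $(s_i,t_i)$ for $0\le i\le76$, and a set $S_\omega$ of $13$ fragile nodes for each test $\omega$, such that the following holds.
\begin{enumerate}
\item[(a)] A set of at most $13$ fragile nodes meets all $s_i$-$t_i$-paths for all $i\ge1$ if and only if it is one of the sets $S_\omega$.
\item[(b)] For every $\Omega'\subseteq\Omega$, there is an $s_0$-$t_0$-path avoiding $\bigcup_{\omega\in\Omega'}S_\omega$ if and only if some labeling passes all tests in $\Omega'$.
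\end{enumerate}
\end{lemma}

\begin{proof}
Let $N:=|\Omega|$, and introduce a fragile \emph{test node} $e_\omega$ for each test. For each side $j\in\{1,2\}$, sort the tests by their variable on side $j$ and then by the label they prescribe for it. Let $\pi_j(\omega)\in[N]$ be the position of $\omega$. The positions with a common variable form a \emph{block}, and those with a common variable and label form a \emph{run}.

For each side $j$, introduce six rails $I,I',O,O',U,U'$ of length $N$ and the following arcs.
\begin{itemize}
\item Join $I$ to $O$, $I'$ to $O'$, $I$ to $U$, $U$ to $U'$, and $U'$ to $O'$.
\item For each test $\omega$ and $i=\pi_j(\omega)$, add arcs from $I(i-1)$ and $I'(i-1)$ to $e_\omega$, and from $e_\omega$ to $O(i)$ and $O'(i)$.
\item For each run $\{i+1,\dots,i'\}$, add the \emph{bypass} $(U(i),U'(i'))$.
\item For the last position $i$ of each block, add the arc $(U'(i),U(i))$.
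\end{itemize}
Each side has $38$ pairs: the \emph{forward pairs} $(I(0),O(N))$ and $(I'(0),O'(N))$, and the \emph{backward pairs} $(T(N),T'(0))$ for all $36$ choices of rails $T,T'$ of that side. These are the pairs $1,\dots,76$. Finally, add an arc from $U'(N)$ on side $1$ to $U(0)$ on side $2$. Let $s_0$ be $U(0)$ on side $1$, and let $t_0$ be $U'(N)$ on side $2$. The set $S_\omega$ consists of $e_\omega$ and of $\hat T(\pi_j(\omega))$ for each side $j$ and each of its rails $T$.

Note that no arc enters $I$ or $I'$ from outside, and no arc leaves $O$ or $O'$. In particular, a path between two nodes of side $j$ uses only rails of side $j$ and test nodes.

\emph{Each $S_\omega$ separates the pairs.} Consider side $j$. Give each test node $e_{\omega'}$ the coordinate $\pi_j(\omega')-\frac12$. Then $S_\omega$ contains all nodes with coordinate $\pi_j(\omega)-\frac12$. No arc decreases the coordinate by more than $\frac12$, so the backward pairs are separated. A path connecting a forward pair cannot visit $U$ or $U'$, because these rails cannot reach $O$ and cannot be reached from $I'$. It thus never increases the coordinate by more than $\frac12$ in one step, so the forward pairs are separated as well.

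\emph{No other set does.} Let $S$ be a set of at most $13$ fragile nodes separating the pairs. The backward pairs with $T=T'$ show that $S$ meets all twelve rails. Hence there is a side $j$ on which each rail $T$ contains exactly one node $\hat T(p_T)$ of $S$. If $T$ is joined to $T'$, the backward pair of these rails forces $p_T\ge p_{T'}$. The forward pairs force $p_I\le p_O$ and $p_{I'}\le p_{O'}$. So $p_I=p_O$ and $p_{I'}=p_{O'}$, and the forward pairs now force $S$ to contain the test nodes at both of these positions.

As $|S|\le13$, the set $S$ contains exactly one test node $e_\omega$ and exactly one node of each rail. The argument therefore applies to both sides. On side $j$, it yields
\[
  \pi_j(\omega)=p_O=p_I\ge p_U\ge p_{U'}\ge p_{O'}=p_{I'}=\pi_j(\omega).
\]
Thus $S=S_\omega$, which proves (a).

\emph{Paths and labelings.} Given a labeling, traverse the blocks of side $1$ and then those of side $2$. In each block, follow $U$ up to the run of the assigned label, take its bypass, follow $U'$ to the end of the block, and return to $U$. If the label has no run, stay on $U$. At the end of each side, move to $U'(N)$. This walk contains an $s_0$-$t_0$-path and avoids $S_\omega$ for every passed test $\omega$.

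Conversely, let $P$ be an $s_0$-$t_0$-path. It uses only the rails $U$ and $U'$ of the two sides. If $P$ avoids $S_\omega$, it must take the bypass of the run of $\omega$ on each side. Suppose that $P$ avoids the sets of two tests whose positions $i<i'$ on some side lie in different runs of one block. The later bypass starts on $U$ between $\hat U(i)$ and $\hat U(i')$. This part of $U$ has no incoming arc from $U'$, so $P$ can enter it only through one of these two nodes, a contradiction. Hence the tests whose sets are avoided by $P$ prescribe at most one label for each variable. This proves (b).
\end{proof}

\subsection{Separating the commodities}

Lossy nodes allow a single flow to act like $77$ commodities. We place the commodities on very different scales, so that flow from the source of one to the sink of another is negligible.

\begin{lemma}\label{lem:lossy}
From a test system with gap $\Lambda$, one can construct a network $G_1$ with $154$ lossy nodes, whose other nodes are safe or $1$-fragile, with the following properties.
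\begin{description}
\item[Yes:] Some flow retains $\Lambda$ against budget $13$.
\item[No:] Destroying a suitable random set of $13$ fragile nodes holds $G_1$ to $2$.
\end{description}
The finite capacities and the parameters of the lossy nodes are polynomially bounded.
\end{lemma}

\begin{proof}
Let $Z$ be the maximum of $q$ and the number of sets of at most $13$ fragile nodes in $H$. Define $Y:=77^2\Lambda Z$, $\mu_0:=\Lambda q$, and $\mu_i:=\Lambda Z$ for $i\ge1$. Add a source $s$ and a sink $t$ to $H$. For each $0\le i\le76$, connect $s$ to $s_i$ and $t_i$ to $t$, each by a path of two arcs of capacity $\mu_iY^{2i}$ whose middle node is $Y^i$-lossy.

Consider the Yes case. For each $i\ge1$ and each set $S$ of at most $13$ fragile nodes that does not separate pair $i$, send $\Lambda Y^{2i}$ units through an $s_i$-$t_i$-path avoiding $S$. Distribute $\mu_0$ units over $s_0$-$t_0$-paths according to the random labeling and Lemma~\ref{lem:multicut}(b). This respects the capacities. Let $S$ be the set destroyed by an attack of cost at most $13$. If $S$ fails to separate some pair $i\ge1$, the corresponding path contributes $\Lambda$. Otherwise $S=S_\omega$ for some $\omega$, and pair $0$ contributes at least $\mu_0/q=\Lambda$.

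In the No case, destroy $S_\omega$ for a uniformly random test $\omega$. Classify the paths by the indices $(i,i')$ of their first and last arcs. Paths with $i=i'\ge1$ have weight $0$. Paths with $i=i'=0$ contribute at most $\mu_0/(q\Lambda)=1$ in expectation, by Lemma~\ref{lem:multicut}(b). For $i\ne i'$ and $l:=\min\{i,i'\}$, the class carries at most $\mu_lY^{2l}$ units, of weight at most $Y^{-2l-1}$. It thus contributes at most $77^{-2}$. There are fewer than $77^2$ such classes.
\end{proof}

\subsection{Constructing a cell}

The losses in $G_1$ grow with the input, whereas a dimmer can only provide a constant factor on a constant budget. We bridge this difference by making the adversary cut a long pair of rails at a position that the flow has to guess. Fix the absolute constant
\[
  C:=309\cdot(14+28\cdot154).
\]

\begin{lemma}\label{lem:rails}
For every integer $\beta\ge1$ there is a gap $\Lambda$ for which one can construct a network $G_2$ with the following properties. It has $308$ dimmers with common parameters $L,R=O(\beta)$, where $R\ge\beta$, and its other nodes are safe or fragile.
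\begin{description}
\item[Yes:] Some flow retains $2^{65C\beta}$ against budget $C\beta-1$.
\item[No:] A random attack of cost $C\beta-\beta$, spending $\beta$ on each dimmer, holds $G_2$ to $1542$.
\end{description}
\end{lemma}

\begin{proof}
Let
\[
  \nu:=309\beta,\qquad R:=14\nu,\qquad L:=2^{66C}R,\qquad F:=2^{66C\beta},\qquad\Lambda:=2^{65C\beta}L^R.
\]
Note that $C\beta=14\nu+154\cdot28\nu$. Start with $G_1$ and make its fragile nodes $\nu$-fragile. Replace each $n$-lossy node by the following gadget.

Take two new rails $T,T'$ of length $n$ with $14\nu$-fragile nodes, and add the \emph{bypasses} $(T(i),T'(i-1))$ for $i\in[n]$. The incoming arc of the lossy node now leads through an $(L,R)$-dimmer to $T(n)$. Its outgoing arc is reached from $T'(0)$ through a second $(L,R)$-dimmer. Finally, add the following arcs of capacity $F$: the \emph{rungs} $(T(i),T'(i))$ and $(T'(i),T(i))$ for $0\le i\le n$, and the \emph{guard arcs} $(s,T(0))$ and $(T(n),t)$.

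\emph{Yes case.} Route the flow of Lemma~\ref{lem:lossy} through each gadget by going down $T$, taking a uniformly and independently chosen bypass, and going down $T'$. In addition, send a \emph{guard flow} of $F$ units up the rails of each gadget, from one guard arc to the other. Using the rungs, this flow chooses uniformly and independently between $\hat T(i)$ and $\hat T'(i)$ for each $i$.

Consider an attack of cost less than $C\beta$. Suppose that it spends $j$ and $j'$ on $\hat T(i)$ and $\hat T'(i)$ and does not destroy both. By \eqref{eq:fragile}, the average of the two damage functions is at least $2^{-j-j'}$. (If, say, the first node is destroyed, then $j\ge1$ and the average is at least $2^{-1-j'}$.) So if some gadget has no position at which both nodes are destroyed, its guard flow contributes at least $F2^{-C\beta}=2^{65C\beta}$.

Otherwise the attack spends at least $28\nu$ on one such position in every gadget, and less than $14\nu=R$ on everything else. It thus destroys no further node of a gadget and at most $13$ nodes of $H$. A path takes the bypass around the destroyed position with probability $1/n$, just as required by the lossy node. By \eqref{eq:fragile} and \eqref{eq:dimmer}, the dimmers and the undestroyed fragile nodes multiply its weight by at least $L^{-R}$. Hence the value is at least $\Lambda L^{-R}=2^{65C\beta}$.

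\emph{No case.} Destroy the random set of Lemma~\ref{lem:lossy}. Independently in each gadget, destroy $\hat T(i)$ and $\hat T'(i)$ for a uniformly random $i\in[n]$. Spend $\beta$ on each dimmer, so that its damage function is at most $1/F$. The cost is $13\nu+154\cdot28\nu+308\beta=C\beta-\beta$. We distinguish three kinds of paths.
\begin{enumerate}
\item \emph{Paths using a guard arc.} No arc of a gadget increases the coordinate by more than $\frac12$. So such a path visits a dimmer or a destroyed node, and its weight is at most $1/F$. These paths contribute at most $2$ per gadget.
\item \emph{Other paths using a rung.} Suppose such a path uses $l\ge1$ rungs of some gadget. Between two bypasses it needs a rung, so it uses at most $l+1\le2l$ bypasses there. It passes through the dimmers, and its weight is $0$ unless it bypasses the destroyed position. Its expected weight is thus at most $2l/(nF)$. The rungs of the gadget have total capacity at most $4nF$, so these paths contribute at most $8$ per gadget.
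\item \emph{All remaining paths.} These use exactly one bypass in each gadget they visit. They project to a flow in $G_1$ without decreasing any expected weight, and so contribute at most $2$.
\end{enumerate}
The total is at most $10\cdot154+2=1542$.
\end{proof}

\begin{corollary}\label{cor:cell}
For every integer $\beta\ge1$ there is an integer $K=O(\beta^2)$ such that for every integer $\Gamma\ge1$ one can construct a network, called a \emph{cell}, with the following properties. It has only safe and fragile nodes, one source, and two sinks, called \emph{drain} and \emph{port}.
\begin{description}
\item[Yes:] There is a flow $x$ such that every attack $a$ with $|a|<K+C\beta$ satisfies $\val_a^{\mathrm{drain}}(x)\ge\Gamma$, or satisfies both $|a|\ge K$ and $\val_a^{\mathrm{port}}(x)\ge2^{65C\beta}$.
\item[No:] A random attack of cost at most $K+C\beta-\beta$ holds the cell to $O(\Gamma\beta^3)$ and always destroys a node on every path from the source to the drain.
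\end{description}
The constants hidden in the $O$-notation are absolute.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dimmer} to $G_2$, so that $K=308LR$ and $X=O(\Gamma\beta^3)$. The taps carry at most $308X$ units, so the attack of Lemma~\ref{lem:rails} holds $G_2^X$ to $1542+308X$. Now reverse all arcs of the resulting network. Its sink becomes the source, $s^*$ becomes the drain, and $s$ becomes the port.
\end{proof}

\subsection{Combining the cells}

We place $W$ cells in parallel and give the adversary slightly too little budget to shut all of them. In the No case, it attacks one cell and uses dimmers to reduce what leaves its port. In the Yes case, it should be unable to shut these dimmers. The difficulty is that it can open many cells and pool the savings. A single dimmer that withstands the savings from $W$ cells would add more than $W^2$ to the budget in Lemma~\ref{lem:dimmer}, which would limit the gap to about $\sqrt k$.

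We therefore use many small dimmers, shared among the cells at every scale. Any $2^j$ cells will be attached to $\Omega(2^j)$ dimmers of level $j$, too many to shut with the savings from these cells. The only other way to disable such a dimmer will let $\Omega(W/2^j)$ units of flow survive. Finally, we repeat the layer of cells many times in series, with the same dimmers for all layers. The adversary picks a layer at random, which makes the taps harmless.

The assignment of cells to dimmers is a family of dispersers, obtained by the usual counting argument; compare~\cite{S}.

\begin{lemma}\label{lem:disperser}
Let $w\ge1$, $W=2^w$, and $0\le j\le w$. There are maps $h_{j,1},\dots,h_{j,w}\colon[W]\to[2^j]$ such that every subset of $[W]$ of size $2^j$ has an image of size at least $2^j/8$ under one of them.
\end{lemma}

\begin{proof}
Let $m:=2^j$ and choose the maps uniformly and independently. One map sends a given set of size $m$ to fewer than $m/8$ elements with probability at most $2^m8^{-m}=4^{-m}$. All $w$ maps do so with probability at most $W^{-2m}$, and there are at most $W^m$ sets.
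\end{proof}

\begin{lemma}\label{lem:amplify}
For every sufficiently large integer $w$ and $W=2^w$, one can construct a network with only safe and fragile nodes such that, for a budget $b=O(Ww^7)$ depending only on $w$, the following holds.
\begin{description}
\item[Yes:] Some flow retains $W/64$ against budget $b$.
\item[No:] A random attack of cost at most $b$ holds the network to $w(w+1)+2$.
\end{description}
\end{lemma}

\begin{proof}
A \emph{lane of level $j$} is a triple $\lambda=(j,i,y)$ with $0\le j\le w$, $i\in[w]$, and $y\in[2^j]$. It is \emph{attached} to $z\in[W]$ if $h_{j,i}(z)=y$. Let $\lanes$ be the set of lanes. Then $|\lanes|\le2wW$, and each $z$ is attached to exactly $d:=w(w+1)$ lanes.

Let $\beta:=2wd+1$, take $K$ from Corollary~\ref{cor:cell}, and define
\[
  B:=K+C\beta,\qquad\gamma:=32C\beta,\qquad b_0:=WB+2\gamma|\lanes|-1.
\]
We use the cell with $\Gamma:=2BW$. As $\beta=\Theta(w^3)$, for large $w$ the attack in its No case holds it to $W^2$, and we have
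\begin{equation}\label{eq:large}
  2^{C\beta}\ge2BdW.
\end{equation}
Finally, let $X:=8W\gamma^2(2\gamma+1)$ and $n:=|\lanes|X$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\scriptsize,>=stealth,thick,
  safe/.style={draw,circle,minimum size=2.3em,inner sep=0pt},
  frag/.style={safe,fill=black!15}]
  \node[safe] (a) at (0,2.6) {$v_{p-1}$};
  \node[frag] (ah) at (3.8,2.6) {$\hat v_p$};
  \node[safe] (b) at (7.6,2.6) {$v_p$};
  \node[safe] (t) at (10.8,2.6) {$t$};
  \node[frag] (g) at (1.7,1.3) {gate};
  \node[draw,minimum width=2.1cm,minimum height=0.8cm] (c) at (4.1,1.3) {cell $(p,z)$};
  \node[safe] (l0) at (0,0) {$\lambda_{p-1}$};
  \node[frag] (lh) at (3.8,0) {$\hat\lambda_p$};
  \node[safe] (l1) at (7.6,0) {$\lambda_p$};
  \node[draw,rounded corners,minimum height=0.7cm] (dim) at (10.8,0) {dimmer};
  \draw[->] (a)--(ah); \draw[->] (ah)--(b);
  \draw[->] (a)--(g); \draw[->] (g)--(c);
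  \draw[->] (c)--node[below,sloped]{drain}(b);
  \draw[->] (c)--node[above,sloped]{port}(l1);
  \draw[->] (l0)--(lh); \draw[->] (lh)--(l1);
  \draw[->,dashed] (l1)--node[right]{$W/2^j$}(b);
  \draw[->,dotted] (b)--(t); \draw[->,dotted] (l1)--(dim);
  \draw[->] (dim)--(t);
\end{tikzpicture}
\caption{Layer $p$ of $G_3$, showing one of its $W$ cells and one attached lane $\lambda$ of level $j$. Shaded nodes are fragile. The dashed arc is a link, and dotted arcs stand for the later layers.}
\label{fig:layer}
\end{figure}

\emph{Construction.} The network $G_3$, shown in Figure~\ref{fig:layer}, has three kinds of parts.
\begin{itemize}
\item The \emph{spine} is a directed path $s=v_0,\hat v_1,v_1,\dots,\hat v_n,v_n=t$. The nodes $\hat v_p$ are $2b_0$-fragile.
\item Each lane $\lambda$ is a directed path $s,\hat\lambda_1,\lambda_1,\dots,\hat\lambda_n,\lambda_n$ that continues through its own $(4\gamma,2\gamma)$-dimmer to $t$. The nodes $\hat\lambda_p$ are $2\gamma$-fragile. For each $p\in[n]$, there is a \emph{link} $(\lambda_p,v_p)$ of capacity $W/2^j$, where $j$ is the level of $\lambda$.
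\item For each \emph{layer} $p\in[n]$ and each $z\in[W]$, there is a copy $(p,z)$ of the cell. Its source is reached from $v_{p-1}$ through a $B$-fragile \emph{gate}. Its drain has an arc to $v_p$, and its port has an arc to $\lambda_p$ for every lane $\lambda$ attached to $z$.
\end{itemize}
There are $w2^j$ lanes of level $j$, so the links have total capacity $ndW$.

The final network is obtained by applying Lemma~\ref{lem:dimmer} to $G_3$, with $W$ in the role of $\Gamma$, and identifying $s^*$ with $s$. The tap capacity in that lemma is the number $X$ above. We set
\[
  b:=3b_0+8\gamma^2|\lanes|=O(Ww^7).
\]
It suffices to show two statements. In the No case, a random attack of cost at most $3b_0$ that spends at most $2\gamma$ per dimmer holds $G_3^X$ to $d+2$. In the Yes case, a flow in $G_3$ retains $W/64$ against budget $3b_0$.

\emph{No case.} Choose $(p,z)\in[n]\times[W]$ uniformly at random. Destroy $\hat v_p$, the node $\hat\lambda_p$ of every lane, and all gates of layer $p$ except that of $(p,z)$. Apply the attack of Corollary~\ref{cor:cell} to the cell $(p,z)$. Spend $2w\le2\gamma$ on the dimmer of each lane attached to $z$. The cost is at most
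\[
  2b_0+2\gamma|\lanes|+(W-1)B+(B-\beta)+2wd=3b_0.
\]

Every $s$-$t$-path visits $\hat v_p$, some $\hat\lambda_p$, or a gate of layer $p$. So a path of positive weight traverses the cell $(p,z)$, leaves it through the port, and enters a lane attached to $z$. It then leaves this lane through a link, through the tap, or through the dimmer.

For a fixed path, the number of cells after which one of the first two events occurs is at most the number of links and taps on the path. Each cell is chosen with probability $1/(nW)$, and the links and taps have total capacity $ndW+n$. These two events therefore contribute at most $d+1$ in expectation.

For the third event, condition on $(p,z)$. The parts of the paths inside this cell form a flow in the cell, of expected value at most $W^2$. The dimmer multiplies each weight by at most $2^{-2w}=W^{-2}$. Hence this event contributes at most $1$, and the total is at most $d+2$.

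\emph{Yes case.} Let $x$ be the sum of the following flows.
\begin{enumerate}
\item Send $W(4\gamma)^{3b_0}$ units along the spine and along each lane.
\item Saturate each link by flow that follows the lane from $s$ to the link and then the spine to $t$.
\item Send the flow of Corollary~\ref{cor:cell} through each cell, reaching it along the spine. Flow leaving the drain follows the spine to $t$. Each path leaving the port is split evenly over the $d$ attached lanes and follows them to $t$.
\end{enumerate}
Only links and arcs inside cells have finite capacity, so $x$ is feasible. Assume for a contradiction that $\val_a(x)<W/64$ for an attack $a$ of cost at most $3b_0$.

Consider a path used in part 1. If it has no destroyed node and no dimmer receiving more than $2\gamma$, then its weight is at least $(4\gamma)^{-3b_0}$ by \eqref{eq:fragile} and \eqref{eq:dimmer}, and it contributes at least $W$. Consequently, some spine node $\hat v_p$ is destroyed, and each lane contains a fragile node or dimmer that receives at least $2\gamma$. Fix such a layer $p$. At most $b_0$ is spent outside $\hat v_p$. In particular, all other spine nodes together reduce the weight of a path by at most one half.

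Call a lane \emph{blocked} if at least $3\gamma$ is spent on its fragile nodes and its dimmer. In any other lane $\lambda$, one of these nodes receives at least $2\gamma$, and the others receive less than $\gamma$ in total. There are two possibilities.
\begin{itemize}
\item If that node precedes $\lambda_p$, we call $\lambda$ \emph{open}. By \eqref{eq:fragile} and \eqref{eq:dimmer}, the part of the lane from $\lambda_p$ to $t$ has weight at least $4^{-\gamma}=2^{-64C\beta}$.
\item If that node follows $\lambda_p$, we call $\lambda$ \emph{leaking}. The part of the lane from $s$ to $\lambda_p$ has weight at least $\frac12$. So the flow on the link $(\lambda_p,v_p)$ contributes at least $W/2^{j+2}$, where $j$ is the level of $\lambda$.
\end{itemize}

Let $A$ be the set of all $z\in[W]$ for which less than $B$ is spent on the cell $(p,z)$ and its gate together. For $z\in A$, the gate and the spine multiply the weights of the paths through this cell by at least $1/(2B)$. A value of $\Gamma=2BW$ at the drain would thus contribute $W$, which is impossible. By Corollary~\ref{cor:cell}, at least $K$ is spent on the cell, and the value at its port is at least $2^{65C\beta}$. An open lane attached to $z$ would then contribute at least $2^{C\beta}/(2Bd)$, which is at least $W$ by \eqref{eq:large}. Hence every lane attached to an element of $A$ is blocked or leaking.

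Let $r$ be the number of blocked lanes. Adding up what is spent on the lanes and on the cells and gates of layer $p$, we obtain
\[
  WB-C\beta|A|+2\gamma|\lanes|+\gamma r\ \le\ b_0\ =\ WB+2\gamma|\lanes|-1.
\]
Thus $r<|A|/32$, and in particular $A\ne\emptyset$. Choose $j$ with $2^j\le|A|<2^{j+1}$. By Lemma~\ref{lem:disperser}, at least $2^j/8$ lanes of level $j$ are attached to elements of $A$. Fewer than $2^j/16$ of them are blocked, so at least $2^j/16$ are leaking. The flows on their links contribute at least
\[
  \frac{2^j}{16}\cdot\frac{W}{2^{j+2}}=\frac W{64},
\]
a contradiction. This proves Lemma~\ref{lem:amplify}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1$ be an absolute constant with $b\le c_12^ww^7$ in Lemma~\ref{lem:amplify}. Given a sufficiently large $k$, choose the largest $w$ with $c_12^ww^7\le k$. Then $w=\Theta(\log k)$ and $W=\Omega(k/\log^7k)$. The maps of Lemma~\ref{lem:disperser}, the gap $\Lambda$, and all parameters in Lemma~\ref{lem:amplify} depend only on $k$. So Lemmas~\ref{lem:tests}, \ref{lem:amplify}, and~\ref{lem:convert} show that it is $\NP$-hard to distinguish
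\[
  \OPT\ge kW/64\qquad\text{from}\qquad\OPT\le2k\,\big(w(w+1)+2\big)
\]
for instances with $k$ failing arcs and capacities in $\{1,\infty\}$. The ratio of these bounds is $\Omega(k/\log^9k)$.

It remains to make the capacities finite. The flow of Lemma~\ref{lem:lossy} sends at most $\sum_i\mu_iY^{2i}$ units. Each later step multiplies the total amount by a constant and adds a constant, both depending only on $k$. Hence the final flow in the Yes case sends at most $u_{\max}$ units, for a polynomially bounded number $u_{\max}$ that the reduction can compute. Replacing $\infty$ by $u_{\max}$ keeps this flow feasible and does not increase $\OPT$.
\end{proof}

\paragraph{Randomized interdiction}
The value of path-based randomized network interdiction equals $\OPT$~\cite{BNO}. This gives the following contrast to deterministic interdiction, which is solvable in polynomial time for constant $k$.

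\begin{corollary}
For every sufficiently large fixed budget $k$, it is $\NP$-hard to approximate the value of path-based randomized network interdiction within $\Omega(k/\log^9k)$.
\end{corollary}

\section{Integral robust flows}\label{sec:integral}

In {\irflow}, each path must carry an integral amount. Disser and Matuschke~\cite{DM} ruled out factors below $3/2$ for this problem when $k=2$. For large constant $k$, we again obtain nearly matching bounds. The upper bound is the multiroute argument of~\cite{BSHI} with an integral parameter, and we include it for completeness.

\begin{theorem}
{\irflow} has a $2(k+1)$-approximation algorithm. For every sufficiently large fixed $k$, it is $\NP$-hard to approximate within $\Omega(k/\log^9k)$.
\end{theorem}

\begin{proof}
Let $f(\theta)$ be the maximum flow value for the capacities $\min\{u(e),\theta\}$. As $f$ is concave and $f(0)=0$, binary search finds the largest integer $\theta\ge0$ with $f(\theta)\ge(k+1)\theta$. An integral maximum flow for these capacities has robust value at least $\theta$.

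Let $\OPT$ be the fractional optimum, and assume that it is positive. Every $s$-$t$-cut keeps capacity at least $\OPT$ after removal of its $k$ largest arcs. In particular, it has at least $k+1$ arcs of positive capacity, so $\theta\ge1$. Let $\theta':=\lfloor\OPT/(k+1)\rfloor$. A cut either has $k+1$ arcs of capacity at least $\theta'$, or its arcs of capacity below $\theta'$ have total capacity at least $\OPT$. Thus $f(\theta')\ge(k+1)\theta'$, and $\theta\ge\max\{1,\theta'\}\ge\OPT/(2k+2)$.

For the lower bound, take an instance from Theorem~\ref{thm:main}, with $m$ arcs. The linear program for the fractional problem has one constraint for each arc and one for each failure set. It therefore has an optimal solution using at most $M:=m+m^k$ paths. Multiply all capacities by $2M$, which multiplies $\OPT$ by $2M$. Rounding down an optimal flow on at most $M$ paths loses at most $M$. In the Yes case, where the original optimum is at least $1$, this is at most half of the robust value. In the No case, the integral optimum is at most the fractional one. The gap thus shrinks by a factor of at most $2$.
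\end{proof}

\section{Conclusion}

Unless $P=\NP$, the best approximation factor for {\rflow} with a large constant number $k$ of failures lies between $\Omega(k/\log^9k)$ and $O(k)$. Being able to enumerate all failure scenarios therefore gains at most a polylogarithmic factor over the algorithm of Bertsimas, Nasrabadi, and Orlin~\cite{BNO}. We have not tried to optimize the exponent $9$, and we do not know whether a factor of $o(k)$ is achievable. Our constants are large, so the approximability for small values such as $k=2$ remains open. Our reduction also uses directed cycles, and it does not cover acyclic or undirected networks.

\end{document}
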